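# The phase diagram of the unbiased Maker–Breaker percolation game

Claude

*Autonomous unpublished manuscript*

**Abstract.** Give each edge of $\mathbb Z^2$ independently to Maker with probability $\alpha$ and to Breaker with probability $\beta$, and play the $(1,1)$ percolation game on the remaining edges. We prove that Maker almost surely wins if $\alpha>\beta$ or $\alpha=\beta=0$, and that Breaker almost surely wins in every other case. This is the phase diagram conjectured by Dvořák, Mond and Souza, including the critical line. We also lower their upper bound for the threshold of the $(2,1)$ game from $0.9402$ to $0.915$.

## 1. Introduction

The $(m,b)$ percolation game was introduced by Day and Falgas-Ravry [8]. Maker chooses a vertex $v_0$ of $\mathbb Z^2$. Then Maker and Breaker alternately claim $m$ and $b$ unclaimed edges, with Maker starting. Breaker wins if at some time his edges separate $v_0$ from infinity. Otherwise Maker wins.

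Dvořák, Mond and Souza [9] introduced the random board $(\mathbb Z^2)_{\alpha,\beta}$. Before $v_0$ is chosen, each edge is independently given to Maker with probability $\alpha$, given to Breaker with probability $\beta$, and otherwise left unclaimed. Write $\mathbb P_{\alpha,\beta}$ for this law. Let $p_{(m,b)}$ be the supremum of those $p$ for which Breaker almost surely wins the $(m,b)$ game on $(\mathbb Z^2)_{0,1-p}$.

### Previous results

Let $\kappa$ be the connective constant of $\mathbb Z^2$. In the $(1,1)$ game, Maker wins when $\beta=0$ [8]. Theorem 1.1 of [9] states that Breaker wins when $\alpha=0<\beta$. The Harris–Kesten theorem decides the regions $\alpha>1/2$ and $\beta\ge1/2$. The other known regions [9, Figure 1] come from a potential method and require
$$|\alpha-\beta|>1-2/\kappa\approx 1/4.$$
Section 7.3 of [9] proposes that the phase boundary is the diagonal, with Breaker winning on it except at the origin. The authors describe this problem as being of central importance.

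For biased games, [9] proves $0.52784\le p_{(2,1)}\le 0.94013$, using the bound $\kappa\le2.6792$ of [17]. Substituting Couronné's bound on $\kappa$ [7] gives $0.5311\le p_{(2,1)}\le0.9366$. The upper bound of [9] on $p_{(m,1)}$ tends to $1-1/\kappa\approx0.62$ as $m\to\infty$.

### New results

**Theorem 1.** *Let $\alpha,\beta\ge0$ and $\alpha+\beta\le1$. Consider the $(1,1)$ game on $(\mathbb Z^2)_{\alpha,\beta}$.*

*(a) If $\alpha>\beta$, then almost surely Maker has a winning strategy, even if Breaker claims the first edge.*

*(b) If $\beta\ge\alpha$ and $\beta>0$, then almost surely Breaker has a winning strategy, even if Maker may claim any finite set of edges on her first turn.*

Since Maker wins at $(0,0)$, this determines the whole phase diagram. The case $\alpha=0$ recovers Theorem 1.1 of [9], and the case $\alpha+\beta=1$ is the Harris–Kesten theorem.

**Theorem 2.** *We have $p_{(2,1)}\le0.915$ and $\lim_{m\to\infty}p_{(m,1)}=1/2$.*

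### Method

Lehman's solution of the Shannon switching game [15] identifies the finite graphs that Maker can keep connected as second player. We call them *rigid*. The main step, Proposition 6, shows that on the diagonal rigid graphs occur at arbitrarily large scales with probability bounded away from zero.

Rigid graphs appear as clusters in the optimisation problem that describes the random-bond Potts model with infinitely many states [3, 12]. To this problem we adapt Aizenman and Peled's quantitative form [1] of the Imry–Ma and Aizenman–Wehr argument [2]. The main new ingredient is Lemma 8, a multiscale estimate that controls the non-local interaction. Rounding in the random-bond Potts model is also the subject of the recent preprint [19], which we do not use.

### Tools

Write $\Lambda_n=[-n,n]^2$. Distances and diameters are in the $\ell^\infty$ norm. Besides Harris's inequality and standard facts about planar percolation, we use the following results.

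- **RSW** [14, Theorem 1]. For each $\rho\ge1$ there is an increasing homeomorphism $\psi_\rho$ of $[0,1]$ with the following property. Take any positively associated bond percolation invariant under the symmetries of $\mathbb Z^2$. If $[-a,a]\times[-\rho a,\rho a]$ is crossed the short way with probability $x$, then it is crossed the long way with probability at least $\psi_\rho(x)$.
- **BKR** [18]. In a finite product space, the probability that events $\mathcal E_1,\dots,\mathcal E_s$ are witnessed by pairwise disjoint sets of coordinates is at most $\prod_i\mathbb P(\mathcal E_i)$.
- **BKKKL** [6]. For an event of probability $h$ depending on $N$ i.i.d. coordinates, some coordinate has influence at least $c\,h(1-h)(\log N)/N$, where $c>0$ is absolute. The influence of a coordinate is the probability that the other coordinates do not determine the event.
- **Finner's inequality** [10]. In a product space, if each coordinate affects at most $k$ of the events $\mathcal E_i$, then $\mathbb P(\bigcap_i\mathcal E_i)\le\prod_i\mathbb P(\mathcal E_i)^{1/k}$.

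## 2. Rigid graphs

Encode a position of the $(m,1)$ game by edge weights $w$. Breaker's edges have weight $0$, unclaimed edges have weight $m$, and Maker's edges have weight $m+1$. For a finite edge set $A$, let $w(A)=\sum_{e\in A}w(e)$, and let $r(A)$ be the size of a largest forest in $A$. The rank function $r$ is submodular.

A finite connected subgraph $H$ of the lattice is **rigid** if
$$w(E(H)\setminus A)\ge(m+1)\bigl(c_H(A)-1\bigr)\qquad\text{for all }A\subseteq E(H).\tag{1}$$
Here $c_H(A)=|V(H)|-r(A)$ is the number of components of $(V(H),A)$. Rigidity is an increasing property of the weights on $E(H)$. The edges of positive weight in a rigid graph form a connected spanning subgraph, as one sees by taking them as $A$.

For $m=1$, the next lemma is Lehman's strategy.

**Lemma 3.** *If Breaker claims an edge $e$ of a rigid graph $H$, then Maker can restore rigidity by claiming at most $m$ edges of $H$.*

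*Proof.* The slack in (1) is an integer-valued submodular function of $A$. So, as long as (1) holds, the *tight* sets (those of slack zero) are closed under union.

Lower $w(e)$ from $m$ to $0$ in unit steps, maintaining (1) as follows. A step can only violate (1) for tight sets avoiding $e$. If there are any, let $A$ be their union. Before the step, $w(E(H)\setminus A)$ is divisible by $m+1$ and $w(e)$ is not. Hence $E(H)\setminus A$ contains an unclaimed edge $f\ne e$. Maker claims $f$, which raises the slack of every subset of $A$ by one. ∎

**Lemma 4.** *Let $H_1,H_2,\dots$ be a finite or infinite sequence of rigid graphs. By replying within $\bigcup_iH_i$ to Breaker's moves there, Maker can maintain the following property at all times. For each $i$, the edges of $H_i$ that are not Breaker's or that lie in $\bigcup_{j<i}H_j$ form a connected spanning subgraph of $H_i$.*

*In particular, the ends of every edge of $\bigcup_iH_i$ always remain joined by a path avoiding Breaker's edges.*

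*Proof.* Let $w_i$ be the current position on $H_i$, modified by giving weight $m+1$ to the edges of $\bigcup_{j<i}H_j$. Maker keeps each $H_i$ rigid for $w_i$. A move of Breaker on $e$ lowers $w_i$ only for the first $i$ with $e\in H_i$, and she replies by applying Lemma 3 to that graph. Her own moves, including any spare ones, lower no weight.

Her reply does not change which edges have positive weight, so the stated property also holds just before it. The last assertion follows by induction on $i$. ∎

**Lemma 5.** *There is an absolute constant $\varepsilon_0>0$ with the following property. Suppose that for some $L$, with probability at least $1-\varepsilon_0$, the annulus $\Lambda_{2L}\setminus\Lambda_L$ contains a circuit around $\Lambda_L$ whose edges are covered by rigid subgraphs of $\Lambda_{3L}$. Then almost surely Maker wins the $(m,1)$ game as second player.*

*Proof.* Call $x\in2L\mathbb Z^2$ good if the translate of this event by $x$ occurs. The range of dependence of the good sites is bounded independently of $L$. By the Liggett–Schonmann–Stacey theorem [16], for small $\varepsilon_0$ they dominate a supercritical site percolation. So almost surely there is an infinite path of good sites.

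The circuits of neighbouring good sites meet, because their interiors overlap and neither interior contains the other. Thus some infinite connected graph is covered by rigid graphs. Maker chooses $v_0$ in it and applies Lemma 4. ∎

## 3. Proof of Theorem 1

In this section and the next, $m=1$, so the weights lie in $\{0,1,2\}$. Give the dual edge $e^*$ the weight $w^*(e^*)=2-w(e)$. Lemmas 3 and 4 apply to the dual lattice with the players exchanged. Under $\mathbb P_{\gamma,\gamma}$, the weights $w^*$ have the same law as $w$, up to a shift of the lattice.

Define
$$q_{\alpha,\beta}(n)=\mathbb P_{\alpha,\beta}\bigl(\text{some rigid graph with diameter in }[n,2n)\text{ meets }\Lambda_n\bigr).$$
The following proposition is proved in Section 4.

**Proposition 6.** *If $0<\gamma\le1/2$, then $\limsup_{j\to\infty}q_{\gamma,\gamma}(2^j)>0$.*

Let $\omega_n$ be the union of all rigid graphs of diameter less than $2n$. Let $\mathcal O_n$ be the event that $\omega_n$ contains a circuit in $\Lambda_{20n}\setminus\Lambda_{10n}$ around the origin. This event depends only on edges in $\Lambda_{22n}\setminus\Lambda_{7n}$.

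**Lemma 7.** *There is an increasing homeomorphism $\Psi$ of $[0,1]$ such that $\mathbb P_{\alpha,\beta}(\mathcal O_n)\ge\Psi(q_{\alpha,\beta}(n))$ for all $\alpha,\beta$ and all $n$ divisible by $4$.*

*Proof.* The percolation $\omega_n$ is invariant under the lattice symmetries. It is an increasing function of $w$, so it is positively associated.

Put $a=n/4$. A graph as in the definition of $q(n)$ is a connected subgraph of $\omega_n$ inside $\Lambda_{12a}$ with diameter at least $4a$. It therefore crosses, the short way, one of the rectangles
$$[(j-1)a,(j+1)a]\times[-12a,12a],\qquad |j|\le11,$$
or one of their rotations by a right angle. By symmetry and Harris's inequality, each of these 46 crossings has probability at least $1-(1-q(n))^{1/46}$.

Now apply RSW with $\rho=12$. A bounded number of long crossings of such rectangles force $\mathcal O_n$, so Harris's inequality completes the proof. ∎

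In both parts of Theorem 1, put $\gamma=(\alpha+\beta)/2\in(0,1/2]$. Proposition 6 gives $c_0>0$ and an infinite set $\mathcal N$ of powers of two with $q_{\gamma,\gamma}(n)\ge c_0$ for $n\in\mathcal N$.

### Breaker wins when $\beta\ge\alpha$ and $\beta>0$

Let $\mathcal O_n^*$ be the dual version of $\mathcal O_n$, centred at $(1/2,1/2)$. It is decreasing in $w$, and $\alpha\le\gamma\le\beta$. Hence, for large $n\in\mathcal N$,
$$\mathbb P_{\alpha,\beta}(\mathcal O_n^*)\ge\mathbb P_{\gamma,\gamma}(\mathcal O_n^*)\ge\Psi(c_0).$$
Along a sparse subsequence these events are independent, so almost surely infinitely many of them occur.

After Maker's first turn, Breaker picks $n$ such that $\mathcal O_n^*$ occurred and $\Lambda_n$ contains $v_0$ and all the edges she has just claimed. He obtains a dual circuit around $v_0$ covered by rigid dual graphs $H_1,\dots,H_k$. Each $H_i$ lies in a square disjoint from $\Lambda_n$. He follows Lemma 4 and spends spare moves on unclaimed edges of $\bigcup_iH_i$. After finitely many turns all these edges are claimed.

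Regard the circuit as a closed walk, and process $i=k,k-1,\dots,1$ in turn. At step $i$, consider each Maker edge of the walk that lies in $H_i$ and in no earlier graph. Replace it by a path in $H_i$ consisting of Breaker's edges and edges of earlier graphs. Such a path exists by Lemma 4. The replacement takes place in a square avoiding $v_0$, so it preserves the winding number about $v_0$.

The result is a closed dual walk of Breaker's edges that winds around $v_0$. So Breaker has won. ∎

### Maker wins when $\alpha>\beta$

We use a sharp threshold on a torus, following Friedgut–Kalai [11] and Bollobás–Riordan [5]. Sample independent weights on the torus of side $10n$ and extend them periodically. Let $\mathcal R$ be the event that the extension contains a rigid graph with diameter in $[n,2n)$. Let $h(s)$ be its probability at parameters $(\gamma+s,\gamma-s)$.

The event $\mathcal R$ is the union of 25 translates of the increasing event defining $q(n)$. Each translate depends only on a box of side $6n$. Harris's inequality therefore gives
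$$q_{\gamma+s,\gamma-s}(n)\le h(s)\le1-\bigl(1-q_{\gamma+s,\gamma-s}(n)\bigr)^{25}.\tag{2}$$

Since $\mathcal R$ is increasing, $h'(s)$ is the sum of the influences for $0\le s<\gamma$. All influences are equal by symmetry, so BKKKL gives $h'\ge c\,h(1-h)\log n$. For $n\in\mathcal N$ we have $h(0)\ge c_0$, and hence $h((\alpha-\beta)/2)\to1$ along $\mathcal N$.

By (2) and Lemma 7, $\mathbb P_{\alpha,\beta}(\mathcal O_n)\to1$ along $\mathcal N$. Apply Lemma 5 with $L=10n$. ∎

## 4. Proof of Proposition 6

Fix $0<\gamma\le1/2$ and write $\mathbb P=\mathbb P_{\gamma,\gamma}$. We assume for a contradiction that
$$q_{\gamma,\gamma}(2^j)\to0.\tag{3}$$
We first deduce that boundary conditions have a long-range effect on an optimisation problem, although the associated surface tension is small. A small change of measure then shows that these two conclusions are incompatible.

### 4.1. The optimisation problem

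For finitely supported weights $v:E(\mathbb Z^2)\to\{0,1,2\}$ and finite edge sets $A$, put
$$\Phi_v(A)=v(A)-2r(A),\qquad F(v)=\max_A\Phi_v(A).$$
Submodularity of $r$ gives
$$\Phi_{v\vee v'}(A\cup A')+\Phi_{v\wedge v'}(A\cap A')\ge\Phi_v(A)+\Phi_{v'}(A').$$
Consequently $F$ is supermodular, $\Phi_v$ has a smallest maximiser $A(v)$, and $v\le v'$ implies $A(v)\subseteq A(v')$.

Let $v^{e\to t}$ be $v$ with the weight of $e$ changed to $t$. The integer
$$g_e(v)=F(v^{e\to2})-F(v^{e\to0})$$
is nondecreasing in $v$, by supermodularity. Let $a$ and $b+v(e)$ be the maxima of $\Phi_v$ over sets avoiding $e$ and containing $e$, respectively. Then $a-2\le b\le a$, so $g_e(v)=b+2-a$. Hence
$$e\in A(v)\iff v(e)+g_e(v)>2.\tag{4}$$
In particular, $A(v)$ has no edge of weight $0$. Also, every maximiser contains every cycle of weight-2 edges, since completing a cycle with $k\ge1$ new edges raises the rank by at most $k-1$.

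For a lattice rectangle $R$, let $\partial R$ be its boundary cycle and $E_R$ the set of its other edges. For $b\in\{0,1\}$, let $w^{R,b}$ equal $w$ on $E_R$, equal $2b$ on $\partial R$, and vanish elsewhere. If $e\in E_R$ and $v=w$ on $E_R$, then
$$g_e(w^{R,0})\le g_e(v)\le g_e(w^{R,1}).\tag{5}$$
The first inequality is monotonicity. For the second, we may raise $v$ to $2$ on $\partial R$. Every maximiser $A$ then contains $\partial R$, and for such sets
$$r(A)=r\bigl(A\cap(E_R\cup\partial R)\bigr)+r(A\setminus E_R)-r(\partial R).$$
So $F(v)-F(w^{R,1})$ does not depend on the weights in $E_R$, which proves (5).

Call $e\in E_R$ **$R$-sensitive** if $g_e(w^{R,0})<g_e(w^{R,1})$. This event depends only on $E_R$. By (5), if $e\in E_R$ and $R\subseteq R'$, then $R'$-sensitivity implies $R$-sensitivity. Define
$$\pi(n)=\mathbb P\bigl(e\text{ is }(e+\Lambda_n)\text{-sensitive}\bigr).$$
This is nonincreasing in $n$ and does not depend on $e$.

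Now let $\ell$ be a large power of two, and put $Q=\Lambda_{3\ell}$ and $E_{\rm in}=E_{\Lambda_\ell}$. For $a,b\in\{0,1\}$, let $w^{ab}$ be $w^{Q,b}$ with all weights in $E_{\rm in}$ changed to $2a$. The *surface tension* is
$$T=F(w^{11})+F(w^{00})-F(w^{10})-F(w^{01}).$$
It does not depend on the weights in $E_{\rm in}$.

### 4.2. The multiscale estimate

**Lemma 8.** *Assume (3). Then:*

*(i) $n^\eta\pi(n)\to\infty$ for every $\eta>0$.*

*(ii) There is a constant $C_0$ such that $\mathbb P\bigl(T\le C_0\,\ell\,\pi(\ell/2)\bigr)\ge1/2$ for all large powers of two $\ell$.*

*Proof.* Put $A_0=A(w^{00})$, $A_1=A(w^{11})$ and $\Delta=A_1\setminus A_0$. Then $A_0\subseteq A_1$ and $\partial Q\subseteq A_1$, while $A_0$ avoids $E_{\rm in}\cup\partial Q$.

**Step 1: pieces.** A *piece* is either a component of $(\mathbb Z^2,A_0)$ or a finite component of the dual graph with edge set $\{e^*:e\notin A_1\}$. Single vertices are allowed. Every vertex and every face centre of $Q$ lies in exactly one piece, which is contained in $Q$. Distinct pieces are edge-disjoint, even when each edge is identified with its dual.

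We claim that every piece $H$ is rigid, for $w$ or $w^*$ as appropriate. Let $B\subseteq E(H)$.

If $H$ is primal, deleting $E(H)\setminus B$ from $A_0$ changes $\Phi_{w^{00}}$ by
$$2(c_H(B)-1)-w^{00}(E(H)\setminus B).$$
This is at most zero, and $w^{00}\le w$. So $H$ is rigid.

If $H$ is dual, use Euler's formula $r(A)=|A|-f(A)$, where $f(A)$ is the number of bounded faces of $A$. Adding to $A_1$ the edges dual to $E(H)\setminus B$ changes $\Phi_{w^{11}}$ by
$$2(c_H(B)-1)-(w^{11})^*(E(H)\setminus B).$$
This is at most zero, and $(w^{11})^*\le w^*$ on $H$. So again $H$ is rigid.

**Step 2: a chain of pieces.** Fix one side of $\partial\Lambda_{2\ell}$, oriented anticlockwise, and write $N=8\ell=2^K$. Let $z_0,z_2,\dots,z_N$ be its vertices in order. Let $z_{2i+1}$ be the centre of the face to the left of the edge $z_{2i}z_{2i+2}$.

Set $t_1=0$. Given $t_j<N$, let $H_j$ be the piece containing $z_{t_j}$, and set
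$$t_{j+1}=1+\max\{t<N:z_t\in H_j\}.$$
Stop when $t_{J+1}=N$. The pieces $H_1,\dots,H_J$ are distinct. The integer intervals $I_j=[t_j,t_{j+1})$ partition $[0,N)$, and $|I_j|\le2\operatorname{diam}H_j+1$.

**Step 3: a likely event.** For $k\ge4$, say that a graph has *level $k$* if its diameter lies in $[2^{k-4},2^{k-3})$. Single vertices have level $0$. A *$k$-interval* is an interval $[s2^k,(s+1)2^k)\subseteq[0,N)$ with $s$ an integer. These intervals, for $0\le k\le K$, form a binary tree under inclusion.

Fix $0<\varepsilon\le1/12$, and choose $\delta>0$ so small that
$$4\delta+\sum_{M\ge1}3M(4^4\delta^\varepsilon)^M\le\frac1{16}.\tag{6}$$
By (3) and self-duality, there is $k_0\ge4$ with the following property. For every $k\ge k_0$, any given set of diameter at most $2^k$ is met by a primal or dual rigid graph of level $k$ with probability at most $\delta$. We take $\ell$ large in terms of $k_0$.

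Let $\mathcal G$ be the event that both of the following hold.

- **(G1)** No primal or dual rigid graph with level in $[K,K+3]$ contains a point $z_t$.
- **(G2)** Let $k_0\le k<K$. Take any family of $M\ge1$ $k$-intervals which, together with all their ancestors, number at most $3M$. Then there do not exist $\lceil\varepsilon M\rceil$ edge-disjoint primal or dual rigid graphs of level $k$, each containing some $z_t$ with $t$ in an interval of the family.

In (G2), edges are again identified with their duals.

Condition (G1) fails with probability at most $4\delta$. For (G2), fix $M$. There are at most $3M$ possible values of $k$. For each there are at most $4^{3M}$ families, by the Catalan bound on the number of binary trees. There are at most $4^M$ ways to choose a multiset of $\lceil\varepsilon M\rceil$ intervals from the family, one for each graph. By BKR, each choice is realised with probability at most $\delta^{\varepsilon M}$. So (6) gives $\mathbb P(\mathcal G)\ge15/16$.

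**Step 4: the chain branches at almost the maximal rate.** Assume that $\mathcal G$ occurs. Pieces have diameter at most $6\ell$, so they have level at most $K+3$. By (G1), every $H_j$ has level less than $K$, that is, diameter less than $\ell/2$.

Call a $k$-interval *active* if it contains some $t_j$. Call an active $k$-interval *clean* if $H_j$ has level less than $k$ whenever $I_j$ meets it. Let $M_k$ be the number of active $k$-intervals. Let $L_k$ be the number of pieces $H_j$ of level at least $k$.

An active interval meeting $I_j$ contains $t_j$ or $t_{j+1}$. So at most $2L_k$ active $k$-intervals fail to be clean. Every active interval has an active half. Both halves of a clean interval are active, because each $I_j$ meeting it has length at most $2^{k-3}$. Therefore
$$M_{k-1}\ge2M_k-2L_k.\tag{7}$$

We prove by downward induction on $k=K,\dots,k_0$ that
$$L_k\le3\varepsilon M_k,\qquad M_{k-1}\ge(2-6\varepsilon)M_k\ge\tfrac32M_k.\tag{8}$$
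By (7), the first inequality implies the rest. It holds for $k=K$ because $L_K=0$. For $k<K$, the induction hypothesis gives $\sum_{i\ge k}M_i\le3M_k$, so (G2) applies to the family of active $k$-intervals. Hence
$$L_k\le\varepsilon M_k+L_{k+1}\le\varepsilon M_k+3\varepsilon M_{k+1}\le3\varepsilon M_k.$$
This proves (8).

Writing $M=M_{k_0}$, we conclude that at least $M/2$ of the $k_0$-intervals are clean, and that
$$M\ge(2-6\varepsilon)^{K-k_0},\qquad J\le2^{k_0}M.\tag{9}$$

**Step 5: clean intervals give sensitive edges.** Put $\rho=2^{k_0-4}$. Let $U=[t,t+16\rho)$ be a clean $k_0$-interval. We claim that some edge of $\Delta$ has its midpoint within distance $\rho$ of $z_t$.

Suppose not. Project orthogonally onto the line of the chosen side. Consider the indices $j$ such that $I_j$ meets $U$ and the projection of $H_j$ contains that of $z_t$. The index with $t\in I_j$ is one of them. Let $j$ be the largest.

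Since $\operatorname{diam}H_j\le\rho-1$, the piece $H_j$ lies within distance $\rho-1/2$ of $z_t$. Thus $t_{j+1}\in U$, and no edge incident with $H_j$ belongs to $\Delta$ or is dual to an edge of $\Delta$. The zigzag $z_{t_{j+1}},\dots,z_{N-1}$ avoids $H_j$ and leaves $z_t+\Lambda_\rho$. So $z_{t_{j+1}}$ lies in the unbounded face of $H_j$. It is also diagonally adjacent to a vertex of $H_j$.

Tracing the outer boundary of $H_j$ therefore gives a closed walk in the other lattice that passes through $z_{t_{j+1}}$ and surrounds $H_j$. This walk crosses only edges that are incident with $H_j$ but not in $H_j$. The sets $A_0$ and $A_1$ agree on the corresponding primal edges, so the walk lies in a single piece, namely $H_{j+1}$. The projection of $H_{j+1}$ then contains that of $H_j$. This contradicts the maximality of $j$ and proves the claim.

Different clean intervals give different edges $e\in\Delta$, since their first points are at least $8\rho$ apart. For each such edge, both $w^{00}$ and $w^{11}$ agree with $w$ on $e+\Lambda_{\ell/2}$. By (4) and (5), $e$ is $(e+\Lambda_{\ell/2})$-sensitive.

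Let $S$ count the edges $e$ within distance $\rho+1$ of $\partial\Lambda_{2\ell}$ that are $(e+\Lambda_{\ell/2})$-sensitive. Then $\mathbb ES\le C_\varepsilon\,\ell\,\pi(\ell/2)$, with $C_\varepsilon$ independent of $\ell$. On $\mathcal G$ we have $S\ge M/2$, so (9) gives
$$S\ge\tfrac12(2-6\varepsilon)^{K-k_0},\qquad J\le2^{k_0+1}S.\tag{10}$$
Taking expectations in the first inequality gives $\pi(\ell/2)\ge c_\varepsilon\ell^{\log_2(1-3\varepsilon)}$ for some $c_\varepsilon>0$. Since $\varepsilon$ is arbitrary and $\pi$ is monotone, (i) follows.

**Step 6: the surface tension.** Take $\varepsilon=1/12$, and suppose that $\mathcal G$ occurs for all four sides. This has probability at least $3/4$.

For each side and each $j$, follow a path in $H_j$ from $z_{t_j}$ to $z_{t_{j+1}-1}$, and then the straight segment to $z_{t_{j+1}}$. Together these form a closed curve $\sigma$. Each of its four arcs stays within distance $\ell/2+1$ of the corresponding side. So $\sigma$ has winding number $1$ about the points of $\Lambda_\ell$ and winding number $0$ about the points of $\partial Q$.

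The curve meets the primal lattice only in the chosen primal pieces and at midpoints of edges outside $A_1$. In particular, it avoids the interiors of all edges of $\Delta$. Let $\Delta'$ consist of the edges of $\Delta$ about whose midpoints $\sigma$ has nonzero winding number, and let $\Delta''=\Delta\setminus\Delta'$. Then $\Delta'$ avoids $\partial Q$ and $\Delta''$ avoids $E_{\rm in}$.

Use $A_0\cup\Delta'$ as a competitor for $F(w^{10})$ and $A_0\cup\Delta''$ as a competitor for $F(w^{01})$. The weight terms cancel, leaving
$$T\le2\bigl[r(A_0\cup\Delta')+r(A_0\cup\Delta'')-r(A_0)-r(A_1)\bigr].$$

The bracket is at most the number of components of $(\mathbb Z^2,A_0)$ touched by both $\Delta'$ and $\Delta''$. To see this, contract $A_0$, take disjoint copies of the graphs $\Delta'$ and $\Delta''$, and identify their common vertices one at a time. Each identification lowers the rank by at most one.

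A component touched by both sets must meet $\sigma$, since otherwise all edges of $\Delta$ touching it would have the same winding number. So it is one of the chosen pieces. By (10), $T\le2^{k_0+4}S$. Finally, Markov's inequality gives $S\le4C_\varepsilon\,\ell\,\pi(\ell/2)$ with probability at least $3/4$. This proves (ii). ∎

### 4.3. Concentration and change of measure

The choice of scales and the second moment bound below follow Aizenman and Peled [1].

Fix $0<\eta\le1/4$. By Lemma 8(i), there are arbitrarily large $\ell$ for which $n=4\ell$ maximises $n^\eta\pi(n)$ over the powers of two $n\le4\ell$. Put $\bar\pi=\pi(4\ell)$. For such $\ell$,
$$\pi(n)\le(8\ell/n)^\eta\,\bar\pi\qquad(1\le n\le4\ell).\tag{11}$$
In particular, $\pi(\ell/2)\le2\bar\pi$.

Let $\nu=|E_{\rm in}|$, so that $4\ell^2\le\nu\le8\ell^2$. Let $D$ be the number of $Q$-sensitive edges in $E_{\rm in}$. For each $e\in E_{\rm in}$ we have $Q\subseteq e+\Lambda_{4\ell}$, so $\mathbb ED\ge\nu\bar\pi$.

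Suppose that the midpoints of $e,f\in E_{\rm in}$ are at distance $d\ge4$, and put $n=\lfloor d/4\rfloor$. The rectangles $e+\Lambda_n$ and $f+\Lambda_n$ are disjoint and lie in $Q$. By (11), the probability that both edges are $Q$-sensitive is at most
$$\pi(n)^2\le(64\ell/d)^{2\eta}\,\bar\pi^2.$$
The sum of $\ell/d$ over these pairs is $O(\nu^2)$. Jensen's inequality now gives, with an absolute constant $C$,
$$\mathbb ED^2\le C\nu+C^{2\eta}\nu^2\bar\pi^2.$$
Lemma 8(i) also gives $\nu\bar\pi^2\to\infty$. Letting $\eta\to0$ slowly and applying Chebyshev's inequality, we obtain a sequence $\ell\to\infty$ along which
$$\pi(\ell/2)\le2\bar\pi,\qquad\mathbb P(D<\nu\bar\pi/2)\to0.\tag{12}$$
We work along this sequence. By Lemma 8(ii), the event $\mathcal T=\{T\le2C_0\ell\bar\pi\}$ has probability at least $1/2$. It does not depend on the weights in $E_{\rm in}$.

Put $s=5C_0$. For $0\le t\le s/\ell$, let $\mathbb P_t$ be the product law with parameters $(\gamma+t,\gamma-t)$ on $E_{\rm in}$ and $(\gamma,\gamma)$ elsewhere. This is where we use $\gamma>0$. We have
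$$\mathbb E\Bigl[\Bigl(\frac{d\mathbb P_t}{d\mathbb P}\Bigr)^2\Bigr]=(1+2t^2/\gamma)^\nu\le e^{16s^2/\gamma}.$$
By Cauchy–Schwarz and (12), $\mathbb P_t(D<\nu\bar\pi/2)\to0$ uniformly in $t$. Since $\mathbb P_t(\mathcal T)\ge1/2$, for large $\ell$ we get
$$\mathbb E_t[D\mathbf 1_{\mathcal T}]\ge\nu\bar\pi/8\ge\ell^2\bar\pi/2.$$

Let $X=F(w^{Q,1})-F(w^{Q,0})$. Differentiating the product measure gives
$$\frac d{dt}\mathbb E_t[X\mathbf 1_{\mathcal T}]
=\sum_{e\in E_{\rm in}}\mathbb E_t\Bigl[\bigl(g_e(w^{Q,1})-g_e(w^{Q,0})\bigr)\mathbf 1_{\mathcal T}\Bigr]
\ge\mathbb E_t[D\mathbf 1_{\mathcal T}].$$
Integrating over $0\le t\le s/\ell$, we find
$$\mathbb E_{s/\ell}[X\mathbf 1_{\mathcal T}]-\mathbb E_0[X\mathbf 1_{\mathcal T}]\ge\tfrac52C_0\ell\bar\pi.\tag{13}$$

On the other hand, supermodularity gives
$$F(w^{01})-F(w^{00})\le X\le F(w^{11})-F(w^{10}).$$
These two bounds differ by $T$ and do not depend on the weights in $E_{\rm in}$. So the left side of (13) is at most $\mathbb E[T\mathbf 1_{\mathcal T}]\le2C_0\ell\bar\pi$. As $\bar\pi>0$, this is a contradiction.

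This proves Proposition 6 and completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

We now play on $(\mathbb Z^2)_{0,1-p}$. Call the initially unclaimed edges *open* and the others *closed*. A dual edge has the same status as the edge it crosses.

### The limit $m\to\infty$

An open cycle of length at most $m+1$ satisfies (1). If $p>1/2$, the probability of an open circuit around $\Lambda_L$ in $\Lambda_{2L}\setminus\Lambda_L$ tends to $1$ as $L\to\infty$ [13]. Fix $L$ large, and then take $m$ larger than the number of vertices of $\Lambda_{2L}$. Lemma 5 shows that Maker wins.

Conversely, $p_{(m,1)}\ge1/2$ because there is no infinite open cluster for $p\le1/2$. So $p_{(m,1)}\to1/2$.

### The $(2,1)$ game

We combine Lemma 4 with the potential strategy of [9]. By monotonicity it suffices to treat $p=0.915$.

A *block* is a translate of the lattice graph on $\Lambda_1$. It has nine vertices, twelve edges and four faces. Call a block *full* if all its edges are open.

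Full blocks are rigid for $m=2$. Indeed, if $A$ has cycle rank $z$, then $c_H(A)=9-|A|+z$, so (1) reads $|A|\ge3z$. A subgraph of a block with cycle rank $1,2,3,4$ has at least $4,7,10,12$ edges, respectively.

A *chord* of a dual cycle $C$ is a dual edge outside $C$ that joins two vertices of $C$. Call $C$ *admissible* if it has no closed chord and crosses no edge of a full block. Let $u(C)$ be the number of open edges of $C$, and put
$$W(v)=\sum_{C\text{ admissible, surrounding }v}3^{-u(C)}.$$

**Maker wins if $W(v_0)<1/3$.** She answers moves in full blocks using Lemma 4. She answers all other moves using Beck's criterion [4], in the form given in [9, Theorem 4.2]. This states that a second player with two moves per turn can stop a first player with one move per turn from completing any member of a family of finite sets, provided $\sum_C3^{-u(C)}<1/3$, where $u(C)$ counts the elements of $C$ that he still needs. She applies it to the admissible cycles around $v_0$.

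Suppose that Breaker wins, and take a shortest dual cycle of his edges around $v_0$. By minimality it has no closed chord. By Lemma 4 it crosses no edge of a full block. So it is admissible, contradicting Beck's criterion.

**The expectation of $W$ is finite.** Fix a dual cycle $C$. Put $x=1-2p/3=0.39$ and $\tilde p=p/(3x)=61/78$. Then
$$\mathbb E\bigl[3^{-u(C)}\mathbf 1_{\{C\text{ admissible}\}}\bigr]=x^{|C|}\,\widetilde{\mathbb P}(C\text{ admissible}).$$
Here $\widetilde{\mathbb P}$ is the product law in which the edges of $C$ are open with probability $\tilde p$ and all other edges with probability $p$.

Let $B$ be a block with $a\ge1$ edges crossed by $C$ and $c$ edges crossed by chords of $C$. Suppose that $C$ visits $j$ faces of $B$ and has $i$ edges joining two of them. Then $a=2j-i\le8$. There are at least $2j-4$ adjacent pairs among these $j$ faces, so $c\ge a-4$.

Admissibility implies the event $\mathcal E_B$ that these $c$ chords are open and $B$ is not full. With $\theta=0.951$, we have
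$$\widetilde{\mathbb P}(\mathcal E_B)\le p^{\max(a-4,0)}-\tilde p^{\,a}p^{12-a}\le\theta^a.$$
The table verifies the last inequality for $4\le a\le8$. Smaller $a$ follow from the case $a=4$, because $\tilde p<p$.

| $a$ | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|
| $p^{a-4}-\tilde p^{\,a}p^{12-a}$ is less than | 0.8163 | 0.758 | 0.703 | 0.652 | 0.603 |
| $\theta^a$ is greater than | 0.8179 | 0.777 | 0.739 | 0.703 | 0.669 |

Each edge lies in exactly six blocks, so the numbers $a$ sum to $6|C|$. Finner's inequality gives $\widetilde{\mathbb P}(C\text{ admissible})\le\theta^{|C|}$.

There are at most $\kappa^{n+o(n)}$ dual cycles of length $n$ around the origin, and
$$\kappa x\theta\le2.6792\cdot0.39\cdot0.951<0.994.$$
Hence $\mathbb EW(0)<\infty$.

**A suitable vertex exists.** Let $W_L$ be the value of $W(0)$ after all edges of $\Lambda_L$ are made open. A cycle contributing to $W_L$ surrounds $\Lambda_L$ and visits none of its faces. So it was already admissible, with the same weight.

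Thus $W_L$ is bounded by a tail of the almost surely convergent series $W(0)$. For large $L$ we therefore have $W_L<1/3$ with positive probability. This event is independent of the edges of $\Lambda_L$, which are all open with positive probability. So $\mathbb P(W(0)<1/3)>0$. By ergodicity, almost surely some vertex $v_0$ has $W(v_0)<1/3$, and Maker wins by choosing it. ∎
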